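\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\co}{\colon\thinspace}
\newcommand{\m}{\underline{m}}
\newcommand{\wk}{\lVert \underline{m} \rVert_{2,\infty}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Thresholds for segments and disks]{Sharp thresholds for cohomology classes on segment and disk configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How long can $n$ disjoint segments in the unit disk be, if their positions must depend continuously on $n$ arbitrary directions? Alpert showed that the answer is eventually less than $1$, asked whether it tends to zero, and conjectured that it has order $n^{-1/2}$. We prove that it has order $n^{-1/3}$. The upper bound holds for the cohomological version of the problem, and both bounds extend to every convex region. For configurations of disks, we find the order of the radius at which all forest classes with given component sizes vanish. It is governed by the weak $\ell^2$ norm of the sizes, rather than by the conjectured $\ell^2$ norm.
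\end{abstract}
\maketitle

\section{Introduction}

This paper settles the two strongest conjectures in Alpert's study~\cite{Alpert17} of segments and disks moving in the unit disk $D^2$. In each case we determine the threshold up to a constant factor, and in each case it differs from the conjectured one. We describe the results here and postpone the remaining definitions to Section~\ref{background}.

For a region $K \subseteq \mathbb{R}^2$, let $\Seg_{n,r}(K)$ be the space of $n$--tuples of pairwise disjoint oriented segments of length $r$ in $K$. Recording their directions gives the \textbf{\emph{angle map}}
\[\alpha \co \Seg_{n,r}(K) \rightarrow (S^1)^n.\]
The segments can \textbf{\emph{spin independently}} in $K$ if $\alpha$ has a continuous section. In that case the pullback $\omega_n = \alpha^*(d\theta_1 \wedge \cdots \wedge d\theta_n)$ of the fundamental class is nonzero. For $K = D^2$, let $r_{\spin}(n)$ be the supremum of the lengths for which there is a section, and let $r_{\crit}(n)$ be the supremum of the lengths for which $\omega_n \neq 0$.

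Giving each segment a disk of its own shows that $r_{\spin}(n) \gtrsim n^{-1/2}$. In the other direction, Alpert proved that $\lim_{n \to \infty} r_{\crit}(n) < 1$. She asked whether the limit is zero and conjectured that $r_{\crit}(n) \lesssim n^{-1/2}$ \cite[Theorem~12, Question~7, Conjecture~6]{Alpert17}. We know of no later improvement to either bound. Our main theorem improves both until they meet.

\begin{theorem}\label{main}
For every $n \geq 1$ we have
\[\tfrac{2}{5}\, n^{-1/3} \leq r_{\spin}(n) \leq r_{\crit}(n) \leq 10\, n^{-1/3}.\]
\end{theorem}

So the limit is zero and the conjecture is false. It also follows that countably many segments of a fixed length cannot spin independently in $D^2$, which answers a question of L\"oh \cite[Question~13]{Alpert17}. The same proofs give the answer for all convex containers, uniformly in their shape.

\begin{theorem}\label{convex}
Let $K \subseteq \mathbb{R}^2$ be a convex body with area $A$ and minimal width $W$.
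\begin{enumerate}
\item If $r \leq W/12$ and $n < AW/(12r^3)$, then $n$ segments of length $r$ can spin independently in $K$.
\item If $\omega_n \neq 0$ on $\Seg_{n,r}(K)$, then $n \leq 159\,AW/r^3$.
\end{enumerate}
\end{theorem}

The corresponding problem for disks concerns the classes given by the directions between pairs of disks, where the pairs are the edges of a forest. Suppose that the components of the forest have $m_1 \geq \cdots \geq m_k \geq 2$ vertices, and write $\m = (m_1, \ldots, m_k)$. Let $r_{\max}(\m)$ be the supremal disk radius at which some class of this type is nonzero. Alpert proved
\[\Big(\sum_j m_j^2\Big)^{-1/2} \lesssim r_{\max}(\m) \lesssim \min\bigg(\frac{1}{m_1},\ \Big(\sum_j m_j\Big)^{-1/2}\bigg)\]
and conjectured that the left side is the true order \cite[Theorem~9, Conjecture~4, Question~5]{Alpert17}. The correct quantity turns out to be the \textbf{\emph{weak $\ell^2$ norm}}
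\[\wk = \max_{1 \leq j \leq k} m_j\sqrt{j}.\]

\begin{theorem}\label{disks}
For every $\m$ we have
\[\frac{1}{8\wk} \leq r_{\max}(\m) \leq \frac{6}{\wk}.\]
\end{theorem}

This confirms the conjecture when the components all have the same size, but disproves it in general. Indeed, for $m_j = \lceil 3\sqrt{k/j}\,\rceil$ we have $\wk \leq 4\sqrt{k}$, whereas $\sum_j m_j^2 \geq 9k\ln k$.

These problems belong to the framework of Baryshnikov, Bubenik, and Kahle~\cite{BBK}, and they are parametric packing problems in the sense of Gromov~\cite{Gromov}. Subsequent work has treated disks in a strip~\cite{AM}, squares in a rectangle~\cite{GKW}, and disks in a disk when there are few of them or when the radius is close to $1/n$~\cite{Ramsey}. To our knowledge, it does not address the thresholds above.

Section~\ref{background} collects definitions and standard facts. Section~\ref{construction} constructs a section of the angle map, and Section~\ref{obstruction} proves the matching obstruction; together they prove Theorems~\ref{main} and~\ref{convex}. Section~\ref{disk-section} proves Theorem~\ref{disks} and does not depend on the two sections before it.

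\section{Background information}\label{background}

We write $f \lesssim g$ if $f \leq Cg$ for an absolute constant $C$. Cohomology has integer coefficients, and numbered references to~\cite{Alpert17} follow the arXiv version. Our segments are closed. Using open segments would give the same thresholds, because a segment can be shortened slightly about its midpoint.

A \textbf{\emph{convex body}} is a compact convex subset of $\mathbb{R}^2$ with nonempty interior. We use the following standard facts.
\begin{itemize}
\item Perimeter is monotone under inclusion of convex bodies, and the diameter is at most half the perimeter.
\item In the Hausdorff metric, the support function and the centroid depend continuously on the body. The intersection of a body with another body, or with a half-plane, varies continuously as long as the two interiors meet. See~\cite[Section~1.8]{Schneider}.
\item If a convex body has area $A$, perimeter $P$, and minimal width $W$, then
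\begin{equation}\label{shape}
A \geq \frac{W^2}{2} \qquad\text{and}\qquad A \geq \frac{WP}{6}.
\end{equation}
For the first inequality, take the convex hull of a diameter and the farthest point on each side of it. For the second, the inradius $\rho$ satisfies $A \geq \rho P/2$, and $\rho \geq W/3$ by Blaschke's theorem~\cite{Eggleston}.
\end{itemize}

For disks we use the notation of~\cite{Alpert17}. The space $\Conf_{n,r}$ consists of the $n$--tuples of centers of disjoint open disks of radius $r$ in $D^2$. An \textbf{\emph{ordered forest}} is a directed graph $G$ on $\{1, \ldots, n\}$ in which each edge $a \rightarrow b$ has $a < b$ and no vertex has more than one incoming edge. The map $\alpha_G \co \Conf_{n,r} \rightarrow (S^1)^{\abs{E(G)}}$ records the direction from center $a$ to center $b$ for each edge $a \rightarrow b$, and $d\theta^{\wedge G}$ is the pullback of the fundamental class. For configurations of points, these classes form a basis of the cohomology~\cite{Arnold}.

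We say that $G$ has \textbf{\emph{type}} $\m$ if its components have sizes $m_1, \ldots, m_k$, so that $n = \sum_j m_j$. Then $r_{\max}(\m)$ is the supremum of the $r$ for which $d\theta^{\wedge G}$ is nonzero on $\Conf_{n,r}$ for some $G$ of type $\m$. Similarly, $r_{\min}(\m)$ is the infimum of the $r$ for which these classes become linearly dependent.

Both of our upper bounds start from the following observation.

\begin{lemma}\label{coincidence}
Let $X$ be a metric space, and suppose that $\alpha \co X \rightarrow (S^1)^n$ pulls back the fundamental class to a nonzero class.
\begin{enumerate}
\item Every map homotopic to $\alpha$ is surjective.
\item For every closed arc $I \subsetneq S^1$ and every continuous map $\Phi \co \alpha^{-1}(I^n) \rightarrow I^n$, there is a point $x \in \alpha^{-1}(I^n)$ with $\alpha(x) = \Phi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $H^n$ of a punctured $n$--torus is zero. For part (2), use the Tietze theorem to extend $\Phi$ to a map $X \rightarrow I^n$. The extension is null-homotopic, so the difference $\alpha - \Phi$, taken in the group $(S^1)^n$, is homotopic to $\alpha$. By part (1) it vanishes at some $x$, and then $\alpha(x) = \Phi(x) \in I^n$.
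\end{proof}

\section{Spinning long segments}\label{construction}

We place the segments one at a time while maintaining a convex region of free space. Each segment is pushed sideways as far as it can go, and the cap beyond it is discarded. This refines the recursive construction in~\cite[Section~5]{Alpert17}, where the free region is replaced at each step by an inscribed disk. Keeping the whole convex region saves a great deal, because a cap can have large area only if removing it shortens the perimeter substantially. The resulting use of the Cauchy--Schwarz inequality is modeled on the $n^{1/3}$ bound for the overhang of a stack of blocks, due to Paterson, Peres, Thorup, Winkler, and Zwick~\cite{Overhang}.

\begin{proposition}\label{peeling}
Let $K$ be a convex body with area $A$ and perimeter $P$. If
\begin{equation}\label{room}
A > rP + \sqrt{nr^3P/2},
\end{equation}
then $n$ segments of length $r$ can spin independently in $K$.
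\end{proposition}

Call a convex body $L \subseteq K$ \textbf{\emph{roomy}} if $\area(L) > rP/2$. Given a unit vector $v$, let $v^\perp$ be its clockwise rotation by a right angle, and call $\langle z, v^\perp\rangle$ the \textbf{\emph{level}} of the point $z$. The possible midpoints of segments in $L$ with length $r$ and direction $v$ form the set
\[C(L,v) = (L + \tfrac{r}{2}v) \cap (L - \tfrac{r}{2}v).\]

Suppose that $L$ is roomy. Its diameter is at most $P/2$, so by Fubini's theorem it has a chord parallel to $v$ of length greater than $r$. Shrinking this chord slightly toward an interior point of $L$ shows that the interiors of the two translates meet. Thus $C(L,v)$ is a convex body that depends continuously on $(L,v)$. Its greatest level, which we denote by $t(L,v)$, is also continuous.

\begin{lemma}\label{cap}
Let $L$ be roomy, and let $L^-$ be the part of $L$ at levels at most $t(L,v)$. If $a = \area(L) - \area(L^-)$ and $p = \per(L) - \per(L^-)$, then
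\[a \leq \frac{rp}{2} + \sqrt{r^3p/2}.\]
\end{lemma}

\begin{proof}
Write $t = t(L,v)$, and let $t + \eta$ be the greatest level in $L$. We may assume that $\eta > 0$. The chords of $L$ at levels greater than $t$ are shorter than $r$, so $a \leq r\eta$.

Since $C(L,v) \subseteq L$ has interior points, $L$ has points at levels on both sides of $t$. Chord length is a concave function of the level, so it is continuous at $t$. Hence the chord at level $t$ has length exactly $r$. Passing from $L$ to $L^-$ replaces an arc of the boundary by this chord. The arc joins the ends of the chord and reaches distance $\eta$ from the line containing it, so its length is at least $\sqrt{r^2 + 4\eta^2}$. Therefore $(p + r)^2 \geq r^2 + 4\eta^2$, which gives $\eta \leq p/2 + \sqrt{rp/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{peeling}]
Fix $\varepsilon > 0$ so small that \eqref{room} remains true when $n\varepsilon P/2$ is added to its right side. Given directions $v_1, \ldots, v_n$, set $K_0 = K$. As long as $K_{i-1}$ is roomy, set $t_i = t(K_{i-1}, v_i)$ and define
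\begin{align*}
K_i &= K_{i-1} \cap \{z : \langle z, v_i^\perp \rangle \leq t_i - \varepsilon\},\\
c_i &= \text{the centroid of } C(K_{i-1}, v_i) \cap \{z : \langle z, v_i^\perp \rangle \geq t_i - \varepsilon\}.
\end{align*}

We claim that every $K_i$ is roomy. The body $K_0$ is roomy by \eqref{room}. Suppose that $K_0, \ldots, K_{i-1}$ are roomy, and for $q \leq i$ let $a_q$ and $p_q$ be the quantities in Lemma~\ref{cap} for $K_{q-1}$ and $v_q$. We have $\per(K_q) \leq \per(K_{q-1}) - p_q$ for $q < i$, and $p_i \leq \per(K_{i-1})$. Hence $p_1 + \cdots + p_i \leq P$. The body $K_q$ is obtained from $K_{q-1}$ by removing a cap of area $a_q$ and a further strip of area at most $\varepsilon P/2$. By Lemma~\ref{cap} and the Cauchy--Schwarz inequality,
\[A - \area(K_i) \leq \sum_{q=1}^i \Big(\frac{rp_q}{2} + \sqrt{r^3p_q/2} + \frac{\varepsilon P}{2}\Big) \leq \frac{rP}{2} + \sqrt{nr^3P/2} + \frac{n\varepsilon P}{2}.\]
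The right side is less than $A - rP/2$, which proves the claim.

Let $s_i$ be the segment with length $r$, direction $v_i$, and midpoint $c_i$. It lies in $K_{i-1}$ because $c_i \in C(K_{i-1}, v_i)$. The centroid of a convex body is an interior point, so $\langle c_i, v_i^\perp \rangle > t_i - \varepsilon$, and $s_i$ misses $K_i$. All later segments lie in $K_i$, so the segments are pairwise disjoint.

Finally, both intersections in the construction have nonempty interior. By induction on $i$, the body $K_i$ and the point $c_i$ depend continuously on $v_1, \ldots, v_i$. Thus $(v_1, \ldots, v_n) \mapsto (s_1, \ldots, s_n)$ is a continuous section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}(1) and of the lower bound in Theorem~\ref{main}]
By \eqref{shape} we have $P \leq 6A/W$. So the hypotheses of Theorem~\ref{convex}(1) give $rP \leq A/2$ and $nr^3P/2 < A^2/4$, and \eqref{room} holds.

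For the unit disk, \eqref{room} says that $r < \frac12$ and $nr^3 < \pi(1 - 2r)^2$. If $r = \frac25 n^{-1/3}$, then $nr^3 = \frac{8}{125}$ and $\pi(1-2r)^2 \geq \frac{\pi}{25}$, so this condition holds.
\end{proof}

\section{Upper bound for segments}\label{obstruction}

Lemma~\ref{coincidence} allows us to prescribe the direction of every segment as a continuous function of the whole configuration. We use it to make all the segments roughly vertical, with slopes that oscillate along a long left-to-right chain. Neighboring segments of different slopes must have some area between them, and this limits the length of the chain. The same relation between slopes and wasted area is used by Aamand, Abrahamsen, Beretta, and Kleist in their work on online packing~\cite{AABK}. The main task here is to choose the slopes continuously, even though segments can slide past one another and change their order.

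Choose coordinates so that $K \subseteq \mathbb{R} \times [0, W]$. Let $I$ be the arc of directions within angle $\pi/4$ of straight up. We identify $I$ with $[-1,1]$ using the \textbf{\emph{slope}} $\sigma = dx/dy$. Let $Y = \alpha^{-1}(I^n) \subseteq \Seg_{n,r}(K)$, and set $h = r/\sqrt{8}$.

Consider a configuration in $Y$ whose $i$th segment has midpoint $(x_i, y_i)$ and slope $\sigma_i$. That segment has vertical extent at least $2h$, so it contains the graph $x = \ell_i(y)$ of the function
\[\ell_i(y) = x_i + \sigma_i(y - y_i), \qquad y \in J_i = [y_i - h, y_i + h].\]
If $i \neq j$ and $J_i$ meets $J_j$, then $\ell_i - \ell_j$ has no zero on $J_i \cap J_j$. We write $i \prec j$ if it is negative there. The next lemma is a standard fact about disjoint convex sets in the plane; compare Guibas and Yao~\cite{GY}.

\begin{lemma}\label{acyclic}
The relation $\prec$ has no directed cycles.
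\end{lemma}

\begin{proof}
Take a shortest cycle. Let $i$ be an element of it with least $y_i$, and let $a \prec i \prec b$ be its neighbors in the cycle. Both $J_a$ and $J_b$ contain the top endpoint $y$ of $J_i$, and $\ell_a(y) < \ell_i(y) < \ell_b(y)$. So $a \neq b$ and $a \prec b$, and omitting $i$ gives a shorter cycle.
\end{proof}

A \textbf{\emph{chain}} is a sequence $i_0 \prec i_1 \prec \cdots \prec i_p$ with $p \geq 0$. By Lemma~\ref{acyclic} its terms are distinct. The greatest length of a chain ending at $j$ is not a continuous function on $Y$, so we modify it by penalizing steps between segments whose heights differ too much. Let $w \co [0, \infty) \rightarrow \mathbb{R}$ be equal to $1$ on $[0, h/2]$, equal to $-n$ on $[h, \infty)$, and linear in between. The \textbf{\emph{weight}} of a chain is
\[\sum_{q=1}^p w\big(\abs{y_{i_q} - y_{i_{q-1}}}\big),\]
and $u_j$ denotes the greatest weight of a chain ending at $j$. The chain with $p = 0$ shows that $u_j \geq 0$.

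\begin{lemma}\label{continuous}
Every step of a chain of nonnegative weight has $\abs{y_{i_q} - y_{i_{q-1}}} < h$. The functions $u_j \co Y \rightarrow [0, \infty)$ are continuous.
\end{lemma}

\begin{proof}
A chain has fewer than $n$ steps, each of weight at most $1$. So a single step of weight $-n$ makes the total negative. This proves the first statement.

Now fix a configuration. If $\abs{y_a - y_b} \leq h$, then the order of $a$ and $b$ is the same in all nearby configurations, as we see by comparing $\ell_a$ and $\ell_b$ at height $(y_a + y_b)/2$. Every other pair has $\abs{y_a - y_b} > h$ in all nearby configurations, and so never forms a step of a maximizing chain. Therefore $u_j$ is locally the maximum of the weights of a fixed finite set of chains, and each of these weights is continuous.
\end{proof}

\begin{lemma}\label{trapezoids}
Every chain $i_0 \prec \cdots \prec i_p$ of nonnegative weight satisfies
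\[\frac{h^2}{2} \sum_{q=1}^p \abs{\sigma_{i_q} - \sigma_{i_{q-1}}} \leq A.\]
\end{lemma}

\begin{proof}
For each step, consider the trapezoid
\[T_q = \{(x,y) : y \in J_{i_{q-1}} \cap J_{i_q},\ \ell_{i_{q-1}}(y) < x < \ell_{i_q}(y)\}.\]
It lies in $K$ by convexity, and its height is greater than $h$ by Lemma~\ref{continuous}. The length of its horizontal cross-section is a positive affine function of $y$ with derivative $\sigma_{i_q} - \sigma_{i_{q-1}}$. So its area is at least $\frac{h^2}{2}\abs{\sigma_{i_q} - \sigma_{i_{q-1}}}$.

It remains to check that the trapezoids are disjoint. If $(x,y) \in T_q \cap T_{q'}$ with $q < q'$, then $\ell_{i_{q'-1}}(y) < x < \ell_{i_q}(y)$. This forces $q < q' - 1$ and $i_{q'-1} \prec i_q$, contradicting Lemma~\ref{acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}(2) and of the upper bound in Theorem~\ref{main}]
Let $\varphi \co [0, \infty) \rightarrow [-1,1]$ be equal to $(-1)^l$ on $[2l, 2l+1]$ for each integer $l \geq 0$, and linear on the intervals in between. Suppose that $\omega_n \neq 0$. By Lemmas~\ref{coincidence} and~\ref{continuous}, there is a configuration in $Y$ such that
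\[\sigma_j = \varphi(u_j) \qquad \text{for all } j.\]
We fix this configuration and set $U = \max_j u_j$.

The heights $y_j$ lie in $[h, W - h]$, so $W \geq 2h$. This interval is covered by at most $2W/h$ intervals of length $h/2$, and one of them contains at least $nh/(2W)$ of the heights. The corresponding segments, listed from left to right, form a chain in which every step has weight $1$. Hence
\[U \geq \frac{nh}{2W} - 1.\]

Take a chain $i_0 \prec \cdots \prec i_p$ of weight $U$. Its initial part ending at $i_q$ has weight exactly $u_{i_q}$, since otherwise we could replace that part and obtain a chain of weight greater than $U$. So the sequence $u_{i_0}, \ldots, u_{i_p}$ starts at $0$, ends at $U$, and never increases by more than $1$ in a step. For each integer $l$ with $0 \leq 2l \leq U$, the first term that is at least $2l$ therefore lies in $[2l, 2l+1]$, and the corresponding segment has slope $(-1)^l$. These terms occur in order of $l$, so
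\[\sum_{q=1}^p \abs{\sigma_{i_q} - \sigma_{i_{q-1}}} \geq 2\lfloor U/2 \rfloor \geq \frac{nh}{2W} - 3.\]

Lemma~\ref{trapezoids} now gives $n \leq 4AW/h^3 + 6W/h$. By \eqref{shape} we have $h^2 \leq W^2/4 \leq A/2$, and so
\[n \leq \frac{7AW}{h^3} = 7 \cdot 8^{3/2}\,\frac{AW}{r^3} \leq \frac{159\,AW}{r^3}.\]
For the unit disk $AW = 2\pi$, and we obtain $nr^3 \leq 318\pi < 1000$.
\end{proof}

\begin{question}\label{constant}
Do $n^{1/3}r_{\spin}(n)$ and $n^{1/3}r_{\crit}(n)$ converge, and if so, to the same limit? Proposition~\ref{peeling} shows that their lower limits are at least $\pi^{1/3}$.
\end{question}

\section{The threshold for disks}\label{disk-section}

In this section we prove the two inequalities of Theorem~\ref{disks}. Throughout, we write $M = \wk$ and $n = \sum_j m_j$.

If $d\theta^{\wedge G}$ is nonzero, then there is a configuration in which each component of $G$ is lined up vertically. This is the source of the bound $r_{\max}(\m) \leq 1/m_1$ in~\cite{Alpert17}. We bend the vertical lines into staircases that share their horizontal parts, so that different components have to compete for the same space.

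\begin{proof}[Proof of the upper bound in Theorem~\ref{disks}]
Suppose that $G$ has type $\m$ and that $d\theta^{\wedge G} \neq 0$ on $\Conf_{n,r}$. Fix $j$, and set $m = m_j$ and $h = mr$. Let $S \co \mathbb{R} \rightarrow \mathbb{R}$ be a continuous function that is equal to $l$ on the interval
\[B_l = \big[(l - \tfrac12)h + \tfrac{r}{2},\ (l + \tfrac12)h - \tfrac{r}{2}\big]\]
for each $l \in \mathbb{Z}$. These intervals have length $(m-1)r$, and they are separated by open gaps of length $r$.

For $0 \leq t \leq 1$, the shear $(x,y) \mapsto (x + 3tS(y), y)$ is a homeomorphism of the plane. Applying it to the centers before measuring directions gives a homotopy of $\alpha_G$. By Lemma~\ref{coincidence}(1), there is a configuration in which every edge of $G$ is vertical after the shear with $t = 1$. In this configuration, $x + 3S(y)$ is constant on the centers of each component.

Take two centers in one component whose heights lie in $\bigcup_l B_l$. Their $x$--coordinates differ by a multiple of $3$, so they are equal, and then the two heights lie in the same $B_l$. Since centers are at least $2r$ apart, each component has at most $(m-1)/2 + 1 \leq 3m/4$ centers with heights in $\bigcup_l B_l$. So each of the $j$ largest components has at least $m/4$ centers with heights in the gaps.

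All centers have $\abs{x}, \abs{y} \leq 1 - r$. The midpoint of an occupied gap is thus an odd multiple of $h/2$ lying in $(-1,1)$, so at most $4/h$ gaps are occupied. Two centers in the same gap have $x$--coordinates differing by more than $r$, so each gap holds at most $2/r$ centers. We conclude that
\[\frac{jm}{4} \leq \frac{4}{mr} \cdot \frac{2}{r}.\]
Thus $rm_j\sqrt{j} \leq \sqrt{32} < 6$ for every $j$.
\end{proof}

For the lower bound we use tori of nested orbiting pairs, which are the standard cycles in the little disks operad (see~\cite{Sinha}). Alpert places the cycles for the different components in disjoint disks, which takes area comparable to $\sum_j m_j^2$. A cycle built from a balanced binary tree is mostly empty, however, and smaller components can ride in its empty space.

Define an \textbf{\emph{$m$--cluster}} recursively as follows. A $1$--cluster is a closed disk of radius $1$. For $m \geq 2$, an $m$--cluster consists of a closed disk of radius $m$, an $\lceil m/2 \rceil$--cluster, and an $\lfloor m/2 \rfloor$--cluster, with the two smaller clusters placed side by side along the horizontal diameter of the disk. Thus an $m$--cluster has $m$ unit disks and $m-1$ larger disks. We call the larger disks \textbf{\emph{frames}}. Each frame has a left \textbf{\emph{half}} and a right half, namely the outer disks of its two smaller clusters.

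\begin{lemma}\label{thin}
Let $m \geq s \geq 2$ be integers. The set of points within distance $s$ of some boundary circle in an $m$--cluster has area at most $12\pi m^{3/2}s^{1/2}$.
\end{lemma}

\begin{proof}
The disks at depth $d$ in the recursion have radius $\lfloor m/2^d \rfloor$ or $\lceil m/2^d \rceil$. Let $D = \lceil \log_2(m/s) \rceil$. At each depth $d < D$ the radii are at least $s$ and add up to $m$. The $s$--neighborhood of a circle of radius $t \geq s$ has area $4\pi ts$, so these depths contribute at most $4\pi msD$ in total.

At depth $D$ there are $2^D \leq 2m/s$ disks, each of radius at most $s$, and they contain all the remaining circles. The $s$--neighborhood of each such disk has area at most $4\pi s^2$. So the total area is at most
\[4\pi ms(D + 2) \leq 4\pi ms\big(3 + \log_2(m/s)\big).\]
The lemma follows because $3 + \log_2 x \leq 3\sqrt{x}$ for $x \geq 1$.
\end{proof}

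\begin{lemma}\label{packing}
Clusters of sizes $m_1, \ldots, m_k$ can be placed in a disk of radius $8M$ so that the interior of the outer disk of each cluster misses all the circles of the earlier clusters.
\end{lemma}

\begin{proof}
Suppose that the first $i - 1$ clusters have been placed, and let $s = m_i$. We need a center within distance $8M - s \geq 7M$ of the origin and at distance at least $s$ from all existing circles. We have $m_l \leq M/\sqrt{l}$ for every $l$. By Lemma~\ref{thin}, the existing circles rule out an area of at most
\[\sum_{l < i} 12\pi m_l^{3/2}m_i^{1/2} \leq 12\pi M^2 i^{-1/4} \sum_{l<i} l^{-3/4} \leq 48\pi M^2.\]
This is less than $\pi(7M)^2$, so a suitable center exists.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{disks}]
After rescaling, we may work with unit disks in a container of radius $8M$. Place the clusters as in Lemma~\ref{packing}. Any two disks in the resulting family are nested or have disjoint interiors. No disk contains a disk of an earlier cluster. No unit disk contains another disk of the family, because every cluster has outer radius at least $2$.

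Define the \textbf{\emph{parent}} of a disk to be the smallest frame properly containing it, or the container if there is no such frame. In particular, each frame is the parent of its two halves. Identify the plane with $\mathbb{C}$, and let $c_F$ be the center of the disk $F$. Given an angle $\theta_E \in \mathbb{R}/\mathbb{Z}$ for each of the $n - k$ frames $E$, define new centers recursively by
\[z_F = z_E + e^{2\pi i\theta_E}(c_F - c_E), \qquad \text{where $E$ is the parent of $F$}.\]
For the container we take the centers and the angle to be $0$. Disks with the same parent move by a common rigid motion, so they stay inside the moved parent and their interiors stay disjoint. Hence the moved unit disks define a continuous map
\[f \co (S^1)^{n-k} \rightarrow \Conf_{n, 1/(8M)}.\]

Number the unit disks of each cluster consecutively from left to right in their original positions. For each frame $E$, draw an edge from the first unit disk of its left half to the first unit disk of its right half, considering only unit disks of the same cluster as $E$. These edges increase the labels and connect each cluster. Each unit disk is the first one of at most one right half. So the edges form an ordered forest $G$ of type $\m$.

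After the motion, the two halves of $E$ are tangent disks whose centers differ by a vector in the direction $\theta_E$. The edge corresponding to $E$ runs from an interior point of one half to an interior point of the other, so it makes an acute angle with that direction. Thus $\alpha_G \circ f$ is homotopic to the identity of $(S^1)^{n-k}$, and $d\theta^{\wedge G}$ is nonzero on $\Conf_{n, 1/(8M)}$.
\end{proof}

Alpert also conjectured that $r_{\max}(\m)/r_{\min}(\m)$ is bounded, and she proved that $r_{\min}(\m) \gtrsim (\sum_j m_j^2)^{-1/2}$ \cite[Conjecture~2, Theorem~9]{Alpert17}. Combining that bound with Theorem~\ref{disks} and the inequality $m_j \leq M/\sqrt{j}$ gives
\[\frac{r_{\max}(\m)}{r_{\min}(\m)} \lesssim \frac{(\sum_j m_j^2)^{1/2}}{\wk} \leq \sqrt{1 + \ln k}.\]
So this conjecture holds when the components have comparable sizes, and it always holds up to a factor of $\sqrt{1 + \ln k}$. We have not been able to remove that factor. Our construction detects only some of the classes of type $\m$, because it relies on balanced trees.

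\begin{question}\label{rmin}
Is it true that $r_{\min}(\m) \gtrsim 1/\wk$?
\end{question}

\section{Conclusion}

The thresholds $r_{\spin}(n)$, $r_{\crit}(n)$, and $r_{\max}(\m)$ are now known up to absolute constants. For both segments and disks, it is wasteful to reserve a separate region for each rotating object. What remains in the plane is the sharp constant for segments (Question~\ref{constant}) and the last logarithmic factor in $r_{\min}(\m)$ (Question~\ref{rmin}). The higher-dimensional questions of Guth and Lafont \cite[Questions~11 and~12]{Alpert17} are not treated here.

\end{document}
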